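\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\csm}{c_{\mathrm{SM}}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

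\begin{document}
\title[An exchange relation and positivity of CSM classes]{An exchange relation for Demazure-Lusztig operators, and positivity of Chern-Schwartz-MacPherson classes of Bott-Samelson and positroid cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aluffi, Mihalcea, Sch\"urmann and Su proved that the Chern-Schwartz-MacPherson (CSM) class of a Schubert cell is effective, and Kumar conjectured the same for Richardson cells. We show that the conjecture holds if and only if a cone built from Schubert classes and Demazure-Lusztig operators is closed under composition. Equivalently, the open Bott-Samelson variety of every word, reduced or not, should have effective CSM class. We prove both statements, in all Lie types, for words in pairwise commuting simple reflections. The proof rests on an exchange relation, which also implies a positivity theorem for traces of such words. As an application, we prove that the CSM class is effective for every positroid cell obtained by planar $2$-sums from uniform matroids of rank two and of corank two. Kumar's conjecture remains open in general.
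\end{abstract}
\maketitle

\section{Introduction}
The Chern-Schwartz-MacPherson class $\csm(W)$ of a constructible subset $W$ of a compact variety is additive in $W$, and it extends the total Chern class of a manifold. There is no general reason for it to be effective. For Schubert cells in a flag manifold $X=G/B$, effectivity was conjectured by Aluffi and Mihalcea \cite{AM}. It was proved by Huh \cite{Huh} for Grassmannians, and by Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS} in general.

The next case to consider is that of the Richardson cells $R^\circ_{u,v}=X(v)^\circ\cap Y(u)^\circ$, the intersections of a Schubert cell with an opposite one. Kumar \cite[Conjecture~B]{Kum} conjectured that $\csm(R^\circ_{u,v})$ is always effective; the same conjecture was made independently by Xiong, see \cite[\S9]{FGX}. Summing over $u$, it gives back the theorem of \cite{AMSS}. It also implies the sign rule for Euler characteristics of triple intersections of Schubert cells, proved by Sch\"urmann, Simpson and Wang \cite{SSW}.

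The conjecture has been verified by computer for $\mathrm{SL}_5$ and in rank two \cite{Kum}. In type A, the Pieri rules of Fan, Guo and Xiong \cite{FGX} settle the coefficients indexed by hook shapes, and Lee \cite{Lee} related CSM positivity to the Fomin-Kirillov algebra. For the projections of Richardson cells to Grassmannians, the \emph{positroid cells} of \cite{KLS}, there are pipe dream formulae \cite{FGSX,SXZ}, but these do not exhibit the signs of the Schubert coefficients.

In this paper we give a method to prove effectivity for varieties which are not orbits. It shortens a word in the Demazure-Lusztig operators without introducing signs. The method falls short of the full conjecture, for a reason explained in Remark~\ref{rem:limit}. Where it applies, it controls all Schubert coefficients in all codimensions.

\subsection{Statement of results}
For a simple reflection $s$, let $\cT_s=\mfs+\partial_s$ be the Demazure-Lusztig operator on $H^*(X)$ which is denoted by $\cT_i^\vee$ in \cite{AMSS}. These operators define an action $w\mapsto\cT_w$ of the Weyl group $W$. We identify a class $f\in H^*(X)$ with the operator of multiplication by $f$. For a set $J$ of simple reflections, let $\cK_J$ be the convex cone spanned by the operators
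\[
\cT_a\, f\,\cT_b\,,\qquad a,b\in W_J,\quad f \text{ effective}.
\]
For any word $\mathbf s=(s_1,\dots,s_m)$ in the simple reflections, the \emph{open Bott-Samelson variety} $O_{\mathbf s}\subseteq X^{m+1}$ consists of the sequences $(F_0,\dots,F_m)$ in which $F_{j-1}$ and $F_j$ are in relative position $s_j$. Our starting point is the following reformulation.

\begin{prop}\label{prop:equiv}
Let $S$ be the set of all simple reflections. The following are equivalent:
\begin{itemize}
\item[(a)] $\csm(R^\circ_{u,v})$ is effective for all $u,v\in W$;
\item[(b)] the cone $\cK_S$ is closed under composition;
\item[(c)] $\csm(O_{\mathbf s})\in H_*(X^{m+1})$ is effective for every word $\mathbf s$.
\end{itemize}
\end{prop}

Statements (b) and (c) make sense for each parabolic subgroup of $W$, with $G$ and the Schubert classes remaining arbitrary.

\begin{theorem}\label{thm:closure}
Let $J$ be a set of pairwise commuting simple reflections. Then $\cK_J$ is closed under composition, and $\csm(O_{\mathbf s})$ is effective for every word $\mathbf s$ in the letters of $J$.
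\end{theorem}

For $J=\{s\}$, the content is an \emph{exchange relation}: if $f$ and $g$ are effective, then
\[
f\,\cT_s\,g=f'\,\cT_s+\cT_s\,g'+h
\]
for some effective classes $f',g',h$. We apply this to cyclic words. Let $\alpha$ be the first Chern class of the relative tangent bundle of $X\to G/P_s$, and let $\tr$ denote the trace over $H^*(G/P_s)$.

\begin{theorem}\label{thm:trace}
Let $f_1,\dots,f_m$ be homogeneous effective classes on $X$, whose codimensions add up to $d$. Then every component of codimension less than $d$ of the class
\[
\frac{\tr(f_1\cT_s\,f_2\cT_s\cdots f_m\cT_s)}{1-\alpha^2}
\]
is effective.
\end{theorem}

The bound on the codimension is sharp (Example~\ref{ex:two}). The denominator is the Chern class of an adjoint bundle. It appears when one divides a space of polygons on $\Pbb^1$ by $\mathrm{PGL}_2$, and this is how positroid cells enter.

Let $\tau$ be a plane rooted tree with $n$ leaves, in which every internal vertex has at least two children and is coloured black or white. Attach one more edge to the root. On the $m+1$ edges around a vertex with $m$ children, place the uniform matroid of rank two if the vertex is black, and of corank two if it is white. The $2$-sum of these matroids along the internal edges is a positroid on $n+1$ elements. We denote its cell by $\Pi^\circ_\tau\subseteq\Gr(k,n+1)$; a direct construction is given in \S\ref{s:positroid}.

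\begin{theorem}\label{thm:positroid}
For every such tree $\tau$, the class $\csm(\Pi^\circ_\tau)$ is effective.
\end{theorem}

Every positroid cell is the isomorphic image of a Richardson cell $R^\circ_{u,v}$ \cite[\S5]{KLS}. For the pairs $(u,v)$ arising from trees, Theorem~\ref{thm:positroid} therefore proves that all the coefficients in Kumar's conjecture indexed by $k$-Grassmannian permutations are nonnegative. The rank, the corank and the degrees of the vertices are all unbounded in this family. In fact we prove more: gluing at a vertex preserves effectivity of CSM classes for arbitrary constructible sets (Theorem~\ref{thm:glue}).

\subsection{Conventions and notation}
Varieties are complex and cohomology has rational coefficients. On a smooth projective variety we identify homology with cohomology. The group $G$ is semisimple and simply connected, and $P_J\supseteq B$ is the parabolic subgroup with Weyl group $W_J$. A class on a flag manifold is \emph{effective} if it is a nonnegative combination of Schubert classes. Classes of subvarieties are effective, and so are products of effective classes. A class is effective if and only if it pairs nonnegatively with every Schubert class.

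We compute CSM classes from the following formula \cite{Alu}. If $D=\bigcup D_i$ is a simple normal crossing divisor in a smooth projective variety $Z$, then
\begin{equation}\label{E:log}
\csm(Z\smallsetminus D)=c(T_Z(-\log D))=\frac{c(T_Z)}{\prod_i(1+[D_i])}\,.
\end{equation}

\section{Words in Demazure-Lusztig operators}\label{s:words}
In this section we express the CSM classes of open Bott-Samelson varieties in terms of operators, and we prove Proposition~\ref{prop:equiv}.

\subsection{Operators attached to a $\Pbb^1$-bundle}\label{ss:P1}
Let $A$ be a commutative $\Q$-algebra, and let $H=A\oplus A\alpha$ be an $A$-algebra which is free on $1,\alpha$, with $\alpha^2\in A$. Define $A$-linear operators on $H$ by
\[
\mfs(a+b\alpha)=a-b\alpha\,,\qquad \partial(a+b\alpha)=2b\,,\qquad \cT^\hbar=\mfs+\hbar\,\partial\,,
\]
where $\hbar$ is an indeterminate. We write $\cT$ for the value at $\hbar=1$. One checks on the basis that $\mfs=\id-\alpha\partial$ and that
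\begin{equation}\label{E:relations}
(\cT^\hbar)^2=\id\,,\qquad \alpha\,\cT^\hbar+\cT^\hbar\alpha=2\hbar\,.
\end{equation}
The $A$-valued pairing $\partial(fg)$ is perfect, and the basis dual to $(1,\alpha)$ is $(\alpha/2,1/2)$.

The geometric example is $H=H^*(X)$ and $A=H^*(Y)$, where $\pi:X\to Y$ is the projectivization of a rank two bundle on a smooth projective variety. Here $\alpha=c_1(T_\pi)$ and $\partial=\pi^*\pi_*$. Let $p,q:X\times_YX\to X$ be the projections and let $D$ be the diagonal. The description of the dual basis gives
\begin{equation}\label{E:diag}
2[D]=p^*\alpha+q^*\alpha\,.
\end{equation}
The next lemma is the computation underlying the recursion of \cite{AM}.

\begin{lemma}\label{lem:kernel}
Let $\kappa=c(T_p(-\log D))=(1+q^*\alpha)/(1+[D])$. Then $p_*(\kappa\cdot q^*g)=\cT(g)$ for all $g\in H^*(X)$.
\end{lemma}

\begin{proof}
Since $[D]^2=[D]\cdot q^*\alpha$, we have $\kappa=1+q^*\alpha-[D]$. Thus the left-hand side equals $\partial g+\partial(\alpha g)-g$. Now use $\partial(\alpha g)=g+\mfs g$.
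\end{proof}

\subsection{Flag manifolds}
Let $X=G/B$. Applying \S\ref{ss:P1} to $X\to G/P_s$ gives the operators $\partial_s$ and $\cT_s$. Note that $\partial_s$ preserves effectivity. Let $\sigma_u=\csm(Y(u)^\circ)/c(T_X)$ be the Segre-MacPherson class of the opposite Schubert cell. We need three known identities:
\begin{equation}\label{E:facts}
\begin{gathered}
\int_X\csm(X(v)^\circ)\,\sigma_u=\delta_{u,v}\,,\qquad
\cT_s(\sigma_u)=\sigma_{us}\,,\\
\csm(R^\circ_{u,v})=\csm(X(v)^\circ)\,\sigma_u\,.
\end{gathered}
\end{equation}
The first is \cite[Theorem~7.1]{AMSS}. The second follows from the first and from \cite[Theorem~6.1 and Proposition~6.3]{AMSS}. The third is Sch\"urmann's transversality formula \cite{Sch}, see \cite[Theorem~3.6]{AMSS}.

Thus, in the basis $\{\sigma_u\}$, each $\cT_w$ is a permutation matrix, and
\begin{equation}\label{E:entries}
f\cdot\sigma_u=\sum_v\Bigl(\int_Xf\cdot\csm(R^\circ_{u,v})\Bigr)\,\sigma_v\,.
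\end{equation}
For an operator $M$ on $H^*(X)$, set $\varepsilon(M)=\int_Xc(T_X)\cdot M(1)$. We have $1=\sum_u\sigma_u$ and $c(T_X)=\sum_v\csm(X(v)^\circ)$, so $\varepsilon(M)$ is the sum of all matrix entries of $M$. In particular, for $f$ effective,
\begin{equation}\label{E:eps}
\varepsilon(\cT_af\cT_b)=\varepsilon(f)=\int_Xc(T_X)\cdot f\ \ge 0\,,
\end{equation}
because $T_X$ is globally generated.

\begin{lemma}\label{lem:chain}
For every word $\mathbf s$ and all $f_0,\dots,f_m\in H^*(X)$,
\[
\int_{X^{m+1}}\csm(O_{\mathbf s})\cdot(f_0\times\cdots\times f_m)
=\varepsilon(f_0\,\cT_{s_1}f_1\cdots\cT_{s_m}f_m)\,.
\]
\end{lemma}

\begin{proof}
The closure of $O_{\mathbf s}$ is a tower of $\Pbb^1$-bundles over $X$. Its boundary is the union of the pull-backs of the sections $F_j=F_{j-1}$, and it has simple normal crossings. The logarithmic Chern class in \eqref{E:log} is the product of $c(T_X)$ and of one class $\kappa$ for each stage. Push forward one stage at a time, using Lemma~\ref{lem:kernel}.
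\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
By \eqref{E:entries}, statement (a) says that effective classes act by nonnegative matrices. The class $[\pt]$ maps $\sigma_{\id}$ to $\sigma_{w_0}$ and kills the other $\sigma_u$. Hence the operators $\cT_a[\pt]\cT_b$ are precisely the matrix units.

If (a) holds, it follows that $\cK_S$ is the cone of all nonnegative matrices, which gives (b). Statement (b) implies (c) by Lemma~\ref{lem:chain} and \eqref{E:eps}. Finally, each matrix entry of $f$ has the form $\varepsilon([\pt]\cT_af\cT_b[\pt])$. If $f$ is effective and (c) holds, this number is nonnegative by Lemma~\ref{lem:chain}.
\end{proof}

\section{The exchange relation}\label{s:exchange}
Fix a set $K$ of pairwise commuting simple reflections. For $L\subseteq K$, write $\cT^\hbar_L=\prod_{s\in L}\cT^\hbar_s$. The idea of this section is to read the operator $f\cT_Kg$ as an effective cycle, and to move that cycle until it is $B$-stable. Moving Schubert conditions into special position is a classical technique, used for instance in Vakil's rule \cite{Vak}. Here we only need to know which components can occur in the limit.

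\subsection{Borel orbits on a fiber square}
Let $Y=G/P_K$, and for $s\in K$ let $X_s=G/P_{K\smallsetminus\{s\}}$. Since the reflections commute, each $X_s\to Y$ is a $\Pbb^1$-bundle, and $X$ is the fiber product of the $X_s$ over $Y$. We refer to the image of a point of $X$ in $X_s$ as its \emph{$s$-coordinate}.

Let $Z=X\times_YX$, with projections $p,q$. Denote by $D_s\subseteq Z$ the divisor where the two $s$-coordinates agree. For $L\subseteq K$, let $m_L:Z\to X$ be the map which takes the coordinates in $L$ from the second point and the other coordinates from the first.

\begin{lemma}\label{lem:orbits}
The group $B$ has finitely many orbits on $Z$. Every orbit closure has the form
\begin{equation}\label{E:orbit}
m_L^{-1}(X(w'))\cap\bigcap_{s\in C}D_s
\end{equation}
for some $w'\in W$ and some disjoint subsets $L,C\subseteq K$. Its class is $m_L^*[X(w')]\cdot\prod_{s\in C}[D_s]$.
\end{lemma}

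\begin{proof}
Let $w$ have minimal length in $wW_K$. The fiber of $X$ over $wP_K$ is $(\Pbb^1)^K$. The stabilizer of $wP_K$ in $B$ acts on it through a full Borel subgroup of $\mathrm{PGL}_2^K$, with fixed point $wB$. Write each factor as $\Pbb^1=\{o\}\sqcup\mathbb A^1$, with $o$ the fixed point.

A Borel subgroup of $\mathrm{PGL}_2$ has five orbits on $\Pbb^1\times\Pbb^1$. Their closures are
\[
\{(o,o)\}\,,\qquad \{o\}\times\Pbb^1\,,\qquad \Pbb^1\times\{o\}\,,\qquad \text{the diagonal}\,,\qquad \Pbb^1\times\Pbb^1\,.
\]
So a $B$-orbit over $BwP_K/P_K$ amounts to a choice among these five for each $s\in K$. Let $C$ consist of the $s$ with the first or fourth choice, and $L$ of those with the third choice. Let $w'$ be $w$ times the product of the $s$ with the fourth or fifth choice.

The restriction of $m_L$ to $\bigcap_{s\in C}D_s$ is a $(\Pbb^1)^{K\smallsetminus C}$-bundle over $X$. Hence \eqref{E:orbit} is irreducible and has the stated class. It is $B$-stable, it maps onto $\overline{BwP_K/P_K}$, and its fiber over $wP_K$ is the chosen product. It is therefore the closure of the given orbit.
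\end{proof}

\subsection{From cycles to operators}

\begin{prop}[Exchange relation]\label{prop:exchange}
Let $f,g\in H^*(X)$ be effective. There are effective classes $h_{L,C}$, indexed by pairs of disjoint subsets of $K$, such that
\[
f\,\cT^\hbar_K\,g=\sum_{L,C}\hbar^{|C|}\ \cT^\hbar_L\ h_{L,C}\ \cT^\hbar_{K\smallsetminus(L\cup C)}\,.
\]
\end{prop}

\begin{proof}
The class $p^*f\cdot q^*g$ is the restriction of $f\times g$ from the homogeneous space $X\times X$. By Kleiman's theorem \cite{Kle}, it is represented by an effective cycle on $Z$.

On a projective $B$-variety, every effective cycle is homologous to a $B$-stable effective cycle \cite{Hir,FMSS}. Indeed, one applies Borel's fixed point theorem to the closure of the orbit of each component in the Chow variety. By Lemma~\ref{lem:orbits} we obtain
\begin{equation}\label{E:cycles}
p^*f\cdot q^*g=\sum_{L,C}m_L^*(h_{L,C})\prod_{s\in C}[D_s]
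\end{equation}
with all $h_{L,C}$ effective.

Put $A=H^*(Y)$. Then $H^*(Z)=H^*(X)\otimes_AH^*(X)$ and $\cT^\hbar_K$ is $A$-linear. Hence there is a well defined linear map $\Op$ on $H^*(Z)$ with
\[
\Op(p^*a\cdot q^*b)=a\,\cT^\hbar_K\,b\,.
\]
Further, $H^*(X)$ is the tensor product over $A$ of the rings $H^*(X_s)$, and $\cT^\hbar_s$ acts on the factor $H^*(X_s)$ only. Thus $\Op$ is the tensor product of the analogous maps $\Op_s$ for the bundles $X_s\to Y$. For $h\in H^*(X_s)$ we have
\[
\Op_s(p^*h)=h\,\cT^\hbar_s\,,\qquad \Op_s(q^*h)=\cT^\hbar_s\,h\,,\qquad \Op_s(p^*h\cdot[D])=\hbar\,h\,,
\]
where the last equality follows from \eqref{E:diag} and \eqref{E:relations}. Checking on pure tensors, we find that $\Op$ sends each summand of \eqref{E:cycles} to the corresponding summand in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Every element of $W_J$ is the product of a subset $K\subseteq J$. So the composition of two generators of $\cK_J$ has the form $\cT_a(f\cT_Kg)\cT_b$. It lies in $\cK_J$ by Proposition~\ref{prop:exchange} at $\hbar=1$. The second assertion now follows from Lemma~\ref{lem:chain} and \eqref{E:eps}.
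\end{proof}

\begin{remark}\label{rem:limit}
Suppose that $K=\{s,t\}$, where $st$ has order $\ell\ge3$. The fibers of $X\times_YX\to Y$ then have dimension $2\ell$, while the stabilizers in $B$ act on them through a group of dimension $\ell+2<2\ell$. There are infinitely many orbits, and the proof above does not apply. We do not know whether $\cK_K$ is closed under composition in this case.
\end{remark}

\section{Traces of cyclic words}\label{s:trace}
We now prove Theorem~\ref{thm:trace}. Reducing a cyclic word all the way by the exchange relation would lose effectivity. The reduction has to stop at the right codimension, where a closed formula takes over.

\subsection{Multilinear operations}
Let $H=A\oplus A\alpha$ be as in \S\ref{ss:P1}, and let $f_1,\dots,f_m\in H$ with $m\ge1$. Define elements $\theta_j$ and $\Phi_e$ of $A$, for $j,e\in\mathbb Z$, by
\[
\tr(f_1\cT^\hbar\cdots f_m\cT^\hbar)=\sum_j\theta_j\,\hbar^j\,,\qquad
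\Phi_e(f_1,\dots,f_m)=\sum_{i\ge0}\alpha^{2i}\,\theta_{e+2i}\,.
\]
We also define $\Psi_e(f_1,\dots,f_m)\in H$ by requiring that
\begin{equation}\label{E:Psi}
\partial\bigl(f_0\,\Psi_e(f_1,\dots,f_m)\bigr)=\Phi_e(f_0,f_1,\dots,f_m)\qquad\text{for all }f_0\in H\,.
\end{equation}
These operations are $A$-multilinear and commute with extension of the ring $A$. In the graded case, $\Phi_e$ lowers the total codimension by $e$, and $\Psi_e$ lowers it by $e-1$. If $\alpha$ is nilpotent, then
\begin{equation}\label{E:sumPhi}
\sum_e\Phi_e(f_1,\dots,f_m)=\frac{\tr(f_1\cT\cdots f_m\cT)}{1-\alpha^2}\,.
\end{equation}

\begin{lemma}\label{lem:ends}
Let $F=f_1\cdots f_m$.
\begin{itemize}
\item[(i)] $\Phi_e=0$ unless $e\le m$ and $e\equiv m\pmod 2$.
\item[(ii)] $\Phi_m=\partial(f_1)\cdots\partial(f_m)$.
\item[(iii)] If $e\le1$ and $e\equiv m\pmod2$, then $\Phi_e=\partial(\alpha^{1-e}F)$.
\end{itemize}
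In particular, for $e\le1$ the element $\Psi_e(f_1,\dots,f_m)$ is either $0$ or $\alpha^{1-e}F$.
\end{lemma}

\begin{proof}
The coefficient of $\hbar^m$ is the trace of $f_1\partial\cdots f_m\partial$, which gives (ii). For the other parts we may assume by multilinearity that $H=\Q[\alpha]$ and $A=\Q[\alpha^2]$.

Whenever $H$ is a domain, we can extend scalars to its fraction field and use the coordinates $g\mapsto(g,\mfs g)$. With $z=\hbar/\alpha$, the operators become
\begin{equation}\label{E:matrices}
f=\begin{pmatrix}f&0\\0&\mfs f\end{pmatrix},\qquad
\cT^\hbar=\begin{pmatrix}z&1-z\\1+z&-z\end{pmatrix}.
\end{equation}
Expand the trace as a sum over cyclic sequences of row indices. A sequence with $2r$ changes of index carries the factor $\pm z^{m-2r}(1-z^2)^r$. This proves (i).

At $z=1$ only the two constant sequences survive, so that
\[
\sum_j\theta_j\,\alpha^j=F+(-1)^m\,\mfs F\,.
\]
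For $m$ odd this reads $\alpha\Phi_1=\alpha\,\partial F$, and for $m$ even it reads $\Phi_0=\partial(\alpha F)$. Since $\Phi_{e-2}=\alpha^2\Phi_e$ for $e\le1$, part (iii) follows. The last assertion is obtained by applying (i) and (iii) to \eqref{E:Psi}.
\end{proof}

\subsection{Positivity}
In view of \eqref{E:sumPhi}, the following statement contains Theorem~\ref{thm:trace}.

\begin{theorem}\label{thm:Phi}
Consider the operations attached to $G/B\to G/P_s$. If $f_1,\dots,f_m$ are effective and $e\ge1$, then $\Phi_e(f_1,\dots,f_m)$ and $\Psi_e(f_1,\dots,f_m)$ are effective.
\end{theorem}

\begin{proof}
We prove the claim for $\Phi_e$ by induction on $m$. If $e=1$ or $e\ge m$, it follows from Lemma~\ref{lem:ends}. So assume that $2\le e<m$; in particular $m\ge3$. By Proposition~\ref{prop:exchange},
\[
f_1\cT^\hbar f_2=f'\,\cT^\hbar+\cT^\hbar g'+\hbar\,h
\]
with $f',g',h$ effective. Substitute this into the trace. In the first term two adjacent copies of $\cT^\hbar$ cancel, by \eqref{E:relations}. The same happens in the second term after a cyclic rotation. We obtain
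\begin{equation}\label{E:recursion}
\begin{split}
\Phi_e(f_1,\dots,f_m)={}&\Phi_e(f'f_3,f_4,\dots,f_m)+\Phi_e(f_3,\dots,f_{m-1},f_mg')\\
&+\Phi_{e-1}(h,f_3,\dots,f_m)\,.
\end{split}
\end{equation}
The three terms have $m-2$, $m-2$ and $m-1$ arguments, and $e-1\ge1$. They are effective by induction.

Now let $f_0$ be a Schubert class. We have shown that $\Phi_e(f_0,\dots,f_m)$ is effective on $G/B$. It is then effective on $G/P_s$, because distinct Schubert classes pull back to distinct Schubert classes. By \eqref{E:Psi},
\[
\int_{G/B}f_0\,\Psi_e(f_1,\dots,f_m)=\int_{G/P_s}\Phi_e(f_0,\dots,f_m)\ge0\,.
\]
Hence $\Psi_e(f_1,\dots,f_m)$ is effective.
\end{proof}

\begin{example}\label{ex:two}
Let $G=\mathrm{SL}_n$ with $n\ge4$, and let $s=s_1$, so that $\alpha=x_1-x_2$. The simplest exchange relation is $x_1\cT^\hbar x_1=x_1x_2\,\cT^\hbar+\hbar\,x_1$. Let $\varphi_{m,e}$ be the value of $\Phi_e$ on $m$ copies of $x_1$. Then \eqref{E:recursion} becomes
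\[
\varphi_{m,e}=x_1x_2\,\varphi_{m-2,e}+\varphi_{m-1,e-1}\,.
\]
In terms of Schur polynomials in $x_1,x_2$, we find $\varphi_{3,1}=s_{(2)}$, then $\varphi_{4,2}=s_{(2)}+s_{(1,1)}$ and $\varphi_{5,3}=s_{(2)}+2s_{(1,1)}$. On the other hand, $\varphi_{2,0}=s_{(2)}-s_{(1,1)}$ is not effective. The hypothesis $e\ge1$ is therefore necessary.
\end{example}

\section{CSM classes of positroid cells}\label{s:positroid}
In this section we prove Theorem~\ref{thm:positroid}. We encode a positroid cell with a marked element as a subset of a two-step flag manifold, and we describe $2$-sums as a gluing of flags. We then show that on CSM classes this gluing is computed by the operations $\Psi_e$.

\subsection{Gluing flags}\label{ss:gluing}
For $1\le k\le n$, let $F(k,n)$ be the manifold of flags $S'\subset S''\subseteq\C^n$ with $\dim S'=k-1$ and $\dim S''=k$. For $I\subseteq\{1,\dots,n\}$, let $\C^I$ be the coordinate subspace and $\pr_I$ the projection onto it. A \emph{flag cell} is a nonempty subset of $F(k,n)$ obtained by prescribing the numbers
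\begin{equation}\label{E:ranks}
\dim\pr_I(S'')\quad\text{and}\quad\dim(S'\cap\C^I)
\end{equation}
for all intervals $I$. Taking orthogonal complements gives an isomorphism $F(k,n)\cong F(n-k+1,n)$, which we denote by $R\mapsto R^\perp$ on subsets. It interchanges the two kinds of conditions in \eqref{E:ranks}, so it preserves flag cells.

For $R\subseteq F(k,n)$, let $\Pi(R)\subseteq\Gr(k,n+1)$ be the set of subspaces $S\subseteq\C\oplus\C^n$ such that the pair formed by $S\cap\C^n$ and the projection of $S$ to $\C^n$ belongs to $R$. Recall that a positroid cell is obtained by prescribing $\dim\pr_I(S)$ for all cyclic intervals $I\subseteq\{0,\dots,n\}$ \cite{KLS}.

\begin{lemma}\label{lem:unroot}
If $R$ is a flag cell, then $\Pi(R)$ is a positroid cell. If $R$ is constructible and $\csm(R)$ is effective, then $\csm(\Pi(R))$ is effective.
\end{lemma}

\begin{proof}
A cyclic interval is either an interval $I\subseteq\{1,\dots,n\}$ or the complement of one. The corresponding dimensions are $\dim\pr_I(S'')$ and $k-\dim(S'\cap\C^I)$. This gives the first claim.

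The subspaces $S$ lying over a given flag correspond to the lines in $\C\oplus S''/S'$ other than the two axes. Let $\rho$ be the associated $\Pbb^1$-bundle over $F(k,n)$, and let $\nu$ be the map from its total space to the Grassmannian. The relative tangent bundle with logarithmic structure along the two axes is trivial. Hence $\csm(\Pi(R))=\nu_*\rho^*\csm(R)$.
\end{proof}

Fix $m\ge2$ and a decomposition of $\{1,\dots,n\}$ into consecutive blocks $A_1,\dots,A_m$, of sizes $n_1,\dots,n_m$. On $\cB=\prod_iF(k_i,n_i)$ we have the line bundles $\cL_i=S_i''/S_i'$. Let $\cF\to\cB$ be the bundle of flags
\[
P'\subset P\subseteq\cL_1\oplus\cdots\oplus\cL_m\,,\qquad\dim P'=1,\quad\dim P=2\,.
\]
Taking preimages in $\bigoplus S_i''$ defines a morphism
\[
\mu:\cF\to F(k,n)\,,\qquad k=2+\sum_i(k_i-1)\,.
\]
Let $v_i:P\to\cL_i$ be the projections. We denote by $\cF^\circ\subseteq\cF$ the open set where all $v_i$ are nonzero, and any two cyclically consecutive lines among
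\[
P',\ \ker v_1,\ \dots,\ \ker v_m
\]
are distinct. Its fibers over $\cB$ are copies of the dense flag cell of $F(2,m)$. For constructible sets $R_i\subseteq F(k_i,n_i)$, the \emph{gluing} $\langle R_1,\dots,R_m\rangle$ is the image under $\mu$ of the part of $\cF^\circ$ lying over $\prod R_i$. On the level of matroids, this takes the $2$-sum of the uniform matroid of rank two on $m+1$ elements with $m$ given matroids.

\begin{lemma}\label{lem:cells}
The map $\mu$ is injective on $\cF^\circ$. If $R_1,\dots,R_m$ are flag cells, then so is $\langle R_1,\dots,R_m\rangle$.
\end{lemma}

\begin{proof}
On $\cF^\circ$ we have $v_i\ne0$ and $P'\cap\cL_i=0$. Therefore
\begin{equation}\label{E:recover}
S_i''=\pr_{A_i}(S'')\,,\qquad S_i'=S'\cap\C^{A_i}\,,
\end{equation}
which proves injectivity. This also shows that for $I\subseteq A_i$ the numbers \eqref{E:ranks} are those of the $i$-th flag.

For an arbitrary interval $I$, put $I_i=I\cap A_i$. At every point of $\cF$,
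\begin{equation}\label{E:rankglue}
\begin{aligned}
\dim\pr_I(S'')&=\sum_i\dim\pr_{I_i}(S_i')+\dim\pr_N(P)\,,\\
\dim(S'\cap\C^I)&=\sum_i\dim(S_i'\cap\C^{I_i})+\dim\Bigl(P'\cap\bigoplus_{i\in N'}\cL_i\Bigr)\,.
\end{aligned}
\end{equation}
Here $N$ is the set of $i$ such that $\pr_{I_i}(S_i')\ne\pr_{I_i}(S_i'')$, and $N'$ is the set of $i$ such that $S_i'\cap\C^{I_i}\ne S_i''\cap\C^{I_i}$.

Suppose that $I$ meets at least two blocks. Then $N$ and $N'$ are intervals. Moreover $I_i$ and $A_i\smallsetminus I_i$ are both intervals, so the cell $R_i$ determines the dimensions of the projections of $S_i'$ and $S_i''$ to $\C^{I_i}$, and of their intersections with $\C^{I_i}$. Hence the numbers \eqref{E:rankglue} are constant on the gluing, which thus lies in a single flag cell.

Conversely, take any flag in that cell and define $S_i'\subset S_i''$ by \eqref{E:recover}. This flag lies in $R_i$, and $\bigoplus S_i'\subset S'\subset S''\subseteq\bigoplus S_i''$. So the given flag comes from a point of $\cF$. Applying \eqref{E:rankglue} to unions of consecutive blocks shows that this point lies in $\cF^\circ$.
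\end{proof}

\subsection{The CSM class of a gluing}
The variety $\cF$ is the $\Pbb^1$-bundle $\Pbb(P)$ over the Grassmann bundle $\mathcal G$ of planes in $\bigoplus\cL_i$. Put
\[
x_1=c_1(P'^*)\,,\qquad x_2=c_1((P/P')^*)\,,\qquad t_i=c_1(\cL_i^*)\,,
\]
so that $\alpha=x_1-x_2$. Let $\Psi^+=\sum_{e\ge2}\Psi_e$, and set
\[
\psi(x_1,x_2)=\Psi^+(x_1-t_1,\dots,x_1-t_m)\,.
\]
We regard $\psi$ as a polynomial in $x_1,x_2,t_1,\dots,t_m$, by applying \S\ref{s:trace} to the polynomial ring, with $\mfs$ interchanging $x_1$ and $x_2$.

\begin{prop}\label{prop:csmglue}
Let $\gamma_i=\csm(R_i)$. Then
\[
\csm(\langle R_1,\dots,R_m\rangle)=\mu_*\bigl(\psi(x_1,x_2)\cdot(\gamma_1\times\cdots\times\gamma_m)\bigr)\,.
\]
\end{prop}

\begin{proof}
The $(m+1)$-st fiber power of $\Pbb(P)$ over $\mathcal G$ parametrizes lines $L_0,\dots,L_m$ in $P$. Let $\cC$ be the subvariety where $v_i(L_i)=0$ for $1\le i\le m$. It carries the divisors
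\[
E_i=\{v_i=0\}\quad(1\le i\le m)\,,\qquad D_i=\{L_i=L_{i+1}\}\quad(i\in\mathbb Z/(m+1))\,.
\]
The complement of these divisors is identified with $\cF^\circ$ by setting $P'=L_0$.

The family $\cC\to\cB$ is locally trivial, together with these divisors. To describe its fiber, consider the total space of $\bigoplus_{i\ge1}(\C^2/L_i)^*$ over $(\Pbb^1)^{m+1}$. The fiber is the quotient, by the free action of $\mathrm{GL}_2$, of the open set where the covectors $v_i$ span. Any proper subfamily of the $D_i$ is transversal in $(\Pbb^1)^{m+1}$, and the intersection of all the $D_i$ is excluded by the spanning condition. So the fiber is smooth and the divisors have simple normal crossings.

The normal bundle of $\cC$ is $\bigoplus L_i^*\otimes\cL_i$, and $E_i$ is cut out by a section of $(P/L_i)^*\otimes\cL_i$. In K-theory, $T_{\mathcal G/\cB}=\sum_iP^*\otimes\cL_i-\End P$, and $c(\End P)=1-\alpha^2$. The terms involving $\cL_i$ cancel, and the Chern class of the relative logarithmic tangent bundle of $\cC\to\cB$ is
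\[
\frac1{1-\alpha^2}\prod_{i=0}^m\kappa(L_i,L_{i+1})\,,
\]
with $\kappa$ as in Lemma~\ref{lem:kernel}. Let $\eta$ be the push-forward of this class to $\cF$.

The fundamental class of $\cC$ is the product over $i\ge1$ of the classes $x_1-t_i$, pulled back from the $i$-th factor. Integration of a cyclic product of kernels computes the trace of the composite operator. So by Lemma~\ref{lem:kernel} and \eqref{E:sumPhi},
\[
\partial(f_0\,\eta)=\sum_e\Phi_e(f_0,x_1-t_1,\dots,x_1-t_m)\qquad\text{for all }f_0\in H^*(\cF)\,.
\]
Thus $\eta=\sum_e\Psi_e(x_1-t_1,\dots,x_1-t_m)$. By Lemma~\ref{lem:ends}, the terms with $e\le1$ are multiples of $\prod_i(x_1-t_i)$. This product vanishes, being the Euler class of $P'^*\otimes\bigoplus\cL_i$, which has a nowhere zero section. Hence $\eta=\psi(x_1,x_2)$.

By additivity we may assume that each $R_i$ is smooth and locally closed. Choose a normal crossing compactification of $\prod R_i$ which maps to $\cB$, and pull back $\cC$ to it. The logarithmic Chern class of the total space is the product of the relative class and the class of the base. The statement follows from \eqref{E:log}, the projection formula, and the injectivity of $\mu$ on $\cF^\circ$.
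\end{proof}

\begin{lemma}\label{lem:degree}
The polynomial $\psi$ has total degree at most $m-1$, and degree at most $m-2$ in $x_2$.
\end{lemma}

\begin{proof}
The summand $\Psi_e$ has degree $m+1-e\le m-1$. It remains to show that the monomial $x_2^{m-1}$ does not occur.

Set all $t_i=0$, take $f_0=x_2$ in \eqref{E:Psi}, and then specialize $x_1=0$. The left-hand side becomes $-\Psi_e|_{x_1=0}$. In the expansion of the trace by means of \eqref{E:matrices}, only one sequence of indices survives. With $z=-\hbar/x_2$, it contributes
\[
x_2^{m+1}(1-z^2)(-z)^{m-1}=\hbar^{m-1}(\alpha^2-\hbar^2)\,.
\]
So the right-hand side of \eqref{E:Psi} becomes $-1$ for $e=m+1$, and $0$ otherwise. Therefore $\psi$ specializes to the constant $1$.
\end{proof}

\subsection{Transfer to the complete flag manifold}
Theorem~\ref{thm:Phi} does not apply directly to Proposition~\ref{prop:csmglue}, since $\cF$ is not homogeneous. We therefore move all the classes to the manifold $\Fl(n)$ of complete flags $V_\bullet$ in $\C^n$. Put $u_a=c_1((V_a/V_{a-1})^*)$. The integers $k$ and $n$ remain as in \S\ref{ss:gluing}.

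On any $F(k',n')$, let $t=c_1((S''/S')^*)$, and let $Q(u)=\sum_jc_j(\C^{n'}/S'')\,u^{n'-k'-j}$. For $\gamma\in H^*(F(k',n'))$ we define a polynomial in $u_1,\dots,u_k$ by
\[
\widehat\gamma=\int_{F(k',n')}\gamma\cdot\Xi\,,\qquad\text{where}\quad
\Xi=\prod_{a\le k}Q(u_a)\prod_{a<k}(u_a-t)\,.
\]
The kernel $\Xi$ is a variant of Fulton's formula for the class of the diagonal \cite{Ful}.

\begin{lemma}\label{lem:hat}
If $\gamma$ is effective, then $\widehat\gamma$ is effective in $H^*(\Fl(n))$. If $(k',n')=(k,n)$, the converse holds as well.
\end{lemma}

\begin{proof}
On $\Fl(n)\times F(k',n')$, consider the quotient of the trivial bundle $\Hom(\C^n,\C^{n'})$ by the subbundle of maps sending $V_{k-1}$ into $S'$ and $V_k$ into $S''$. This quotient is globally generated, and its Euler class is $\Xi$. The first claim follows.

If $(k',n')=(k,n)$, the identity map gives a section of this bundle. Its zero scheme is the graph of the projection $\Fl(n)\to F(k,n)$, which has the expected codimension. So $\widehat\gamma$ is the pull-back of $\gamma$, and the two classes have the same Schubert coefficients.
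\end{proof}

\begin{prop}\label{prop:hatglue}
Let $\gamma_i\in H^*(F(k_i,n_i))$, and let $\gamma=\mu_*(\psi\cdot(\gamma_1\times\cdots\times\gamma_m))$. Then
\[
\widehat\gamma=\partial_1\partial_2\cdots\partial_{k-2}\,\Psi^+(\widehat\gamma_1,\dots,\widehat\gamma_m)\,,
\]
where $\partial_a$ is the divided difference in $u_a,u_{a+1}$, and $\Psi^+$ is taken with respect to the reflection interchanging $u_{k-1}$ and $u_k$.
\end{prop}

\begin{proof}
Write $\nabla=\partial_1\cdots\partial_{k-2}$. For a polynomial $g$ which is symmetric in $u_1,\dots,u_{k-2}$, the standard formula for this operator is
\begin{equation}\label{E:nabla}
\nabla g=\sum_{a<k}\frac{g|_{u_a\leftrightarrow u_{k-1}}}{\prod_{b<k,\,b\ne a}(u_b-u_a)}\,.
\end{equation}
Let $Q_i$ and $\Xi_i$ be the classes $Q$ and $\Xi$ of the factor $F(k_i,n_i)$. Then $\mu^*\Xi=\overline\Xi\cdot\prod_{i,a}Q_i(u_a)$, where $\overline\Xi$ is the same expression formed from the flag $P'\subset P\subseteq\bigoplus\cL_i$.

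We integrate $\psi\,\overline\Xi$ along the fibers of $\cF\to\cB$ by torus localization, treating the $t_i$ as indeterminates. Let $\chi(y)=\prod_i(y-t_i)$. At the fixed point where $(x_1,x_2)=(t_i,t_j)$, the tangent weights multiply to $\chi'(t_i)\chi'(t_j)/(t_j-t_i)$. The integral is therefore
\[
\prod_{a\le k}\chi(u_a)\ \sum_{i,j}
\frac{(t_j-t_i)\,\psi(t_i,t_j)}{\chi'(t_i)\,\chi'(t_j)\,(u_k-t_j)\prod_{a\le k}(u_a-t_i)}\,.
\]
By Lemma~\ref{lem:degree}, the polynomial $(y-t_i)\psi(t_i,y)$ has degree less than $m$ in $y$. Lagrange interpolation then evaluates the sum over $j$, and the integral becomes
\[
\prod_{a<k}\chi(u_a)\ \sum_i\frac{\psi(t_i,u_k)}{\chi'(t_i)\prod_{a<k}(u_a-t_i)}\,.
\]
The last sum consists of the residues at the $t_i$ of the rational function
\[
\frac{\psi(y,u_k)}{\chi(y)\prod_{a<k}(u_a-y)}\,.
\]
By Lemma~\ref{lem:degree} again, this function has degree at most $-k\le-2$ in $y$, so it has no residue at infinity. We may thus replace the sum by minus the sum of the residues at $u_1,\dots,u_{k-1}$. Comparing with \eqref{E:nabla}, the fiber integral of $\psi\,\overline\Xi$ equals
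\[
\nabla\Bigl(\psi(u_{k-1},u_k)\prod_{a\le k-2}\chi(u_a)\Bigr)\,.
\]

On the other hand,
\[
\Xi_i=(u_{k-1}-t_i)\cdot\prod_{a\le k}Q_i(u_a)\prod_{a\le k-2}(u_a-t_i)\,,
\]
and all factors after the first form an expression symmetric in $u_{k-1},u_k$. By multilinearity of $\Psi^+$, the fiber integral of $\psi\cdot\mu^*\Xi$ is $\nabla\Psi^+(\Xi_1,\dots,\Xi_m)$. Integrating over $\cB$ against $\gamma_1\times\cdots\times\gamma_m$ gives the statement.
\end{proof}

\subsection{Proof of the positivity theorem}

\begin{theorem}\label{thm:glue}
Let $R_i\subseteq F(k_i,n_i)$, for $1\le i\le m$, be constructible sets with effective CSM classes. Then $\csm(\langle R_1,\dots,R_m\rangle)$ is effective.
\end{theorem}

\begin{proof}
Let $\gamma_i=\csm(R_i)$, and let $\gamma$ be the CSM class of the gluing. By Lemma~\ref{lem:hat}, the classes $\widehat\gamma_i$ are effective on $\Fl(n)$. By Theorem~\ref{thm:Phi} for $G=\mathrm{SL}_n$ and $s=s_{k-1}$, so is $\Psi^+(\widehat\gamma_1,\dots,\widehat\gamma_m)$. Divided differences preserve effectivity, so Propositions~\ref{prop:csmglue} and~\ref{prop:hatglue} show that $\widehat\gamma$ is effective. The second part of Lemma~\ref{lem:hat} concludes the proof.
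\end{proof}

We attach a subset $R_\tau$ of a two-step flag manifold to every coloured tree $\tau$ as in the introduction. For a single leaf, $R_\tau$ is the point $F(1,1)$. If the root has subtrees $\tau_1,\dots,\tau_m$, we set
\[
R_\tau=\begin{cases}
\langle R_{\tau_1},\dots,R_{\tau_m}\rangle&\text{if the root is black},\\[2pt]
\langle R_{\tau_1}^\perp,\dots,R_{\tau_m}^\perp\rangle^\perp&\text{if the root is white}.
\end{cases}
\]
Finally, $\Pi^\circ_\tau=\Pi(R_\tau)$.

\begin{proof}[Proof of Theorem~\ref{thm:positroid}]
The isomorphism $R\mapsto R^\perp$ preserves flag cells and effectivity. By induction on $\tau$, Lemma~\ref{lem:cells} shows that $R_\tau$ is a flag cell, and Theorem~\ref{thm:glue} shows that $\csm(R_\tau)$ is effective. By Lemma~\ref{lem:unroot}, $\Pi^\circ_\tau$ is a positroid cell with effective CSM class.
\end{proof}

\begin{remark}
The sets $R_i$ in Theorem~\ref{thm:glue} need not be flag cells. For example, by \cite[Corollary~1.4]{AMSS} one may place arbitrary Schubert cells or Schubert varieties of two-step flag manifolds $F(k_i,n_i)$ at the leaves of the tree, and the resulting CSM class is again effective.
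\end{remark}

\end{document}
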